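# Optimal Decentralized Frank-Wolfe Algorithms for Convex and Non-convex Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A decentralized projection-free algorithm spends three resources: linear optimizations (LOs) over the constraint set, gradient evaluations, and communication rounds. To reach accuracy $\varepsilon$ on a convex problem, the decentralized Frank-Wolfe algorithm of Wai, Lafond, Scaglione and Moulines uses $O(1/\varepsilon)$ of each, with constants that grow with the network. Let $L$ be the smoothness constant, $D$ the diameter of the constraint set, $\kappa=LD^2/\varepsilon$, and $\delta$ the spectral gap of the network $G$. We solve convex problems with $O(\kappa)$ LO steps, $O(\sqrt\kappa)$ gradient steps and $O(\sqrt{\kappa/\delta}+\operatorname{diam}G)$ communication steps. For non-convex problems the counts are $O(\kappa^2)$, $O(\kappa^2)$ and $O(\kappa^2/\sqrt\delta+\operatorname{diam}G)$. Under strong convexity, convergence is linear in the numbers of gradient and communication steps. All constants are absolute, and all agents return the same feasible point. We then prove matching lower bounds for randomized algorithms. In particular, the $O(1/\sqrt t)$ non-convex Frank-Wolfe rate cannot be improved even if the objective is known completely and the agents solve LOs in parallel.

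## 1 Introduction

In matrix completion, sparse learning and related tasks, the data are often spread over many machines, and the unknown lies in a set onto which projection is expensive. Minimizing a linear function over the same set can be much cheaper. Such tasks have the form

$$\min_{x\in\mathcal C}F(x),\qquad F(x):=\frac1N\sum_{i=1}^N f_i(x),\tag{1}$$

where $\mathcal C\subset\mathbb R^d$ is convex and compact, and only agent $i$ can evaluate the smooth function $f_i$. The agents are the nodes of a connected graph $G$ and talk only to their neighbors.

Wai, Lafond, Scaglione and Moulines [1] introduced the decentralized Frank-Wolfe (DeFW) algorithm for (1). They proved the rates $O(1/t)$ for convex objectives, $O(1/t^2)$ for strongly convex objectives with an interior minimizer, and $O(1/\sqrt t)$ for non-convex objectives. Their constants grow at least like $N/\delta$.

Later work reduced some of these costs. Vedernikov, Rogozin and Gasnikov [2] used repeated consensus rounds and allowed time-varying graphs. Li, Qu and Xu [3] and Nguyen, Li and Zhao [4] combined primal-dual methods with the conditional gradient sliding of Lan and Zhou [5]. They need $O(1/\varepsilon)$ communication rounds, or $O(1/\sqrt\varepsilon)$ under strong convexity. One can also run [5] over a spanning tree, at the price of $\operatorname{diam}G$ rounds per gradient. The orders of the guarantees for convex problems are compared below.

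| Method | LO steps | Gradient steps | Communication steps |
|---|---|---|---|
| DeFW [1] | $N\kappa/\delta$ | $N\kappa/\delta$ | $N\kappa/\delta$ |
| [2] | $\kappa$ | $\kappa$ | $\kappa/\delta$ |
| [4] (in $\varepsilon$ only) | $\varepsilon^{-2}$ | $\varepsilon^{-1/2}$ | $\varepsilon^{-1}$ |
| [5] over a tree | $\kappa$ | $\sqrt\kappa$ | $\sqrt\kappa\operatorname{diam}G$ |
| This paper | $\kappa$ | $\sqrt\kappa$ | $\sqrt\kappa\min\{\delta^{-1/2},\operatorname{diam}G\}+\operatorname{diam}G$ |

For unconstrained convex problems, optimal decentralized methods are known [6, 7, 8]. With constraints and only an LO oracle, there is a further obstacle. Each agent can afford only a rough projection, and the errors push the agents apart at every iteration.

Lower bounds on the number of LOs for convex problems go back to Jaggi [9] and Lan [10]. Grimmer and Liu [11] and Pokutta [12] treated strongly convex sets, using a known objective and a hidden set. For non-convex problems, Buzaglo and Kornowski [13] bounded the number of stochastic gradients that zero-respecting methods need to make the Frank-Wolfe (FW) gap small. A bound on gradients leaves open whether extra gradients can replace LOs. We know of no earlier $\Omega(\varepsilon^{-2})$ bound on LOs for smooth non-convex problems.

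This paper makes two contributions. First, we give algorithms whose gradient and LO counts do not depend on the network, and whose communication cost has no extra logarithmic factor. They need no bound on the gradients or on the differences between the $f_i$. Second, we prove that the gradient and LO counts are optimal on every graph, and that the communication count is optimal in terms of $\delta$ and $\operatorname{diam}G$. The main new ingredients are an inequality for averages of approximate projections (Lemma 2) and the hard instance of Appendix C.3.

Section 2 describes the algorithms, and Section 3 implements their mixing step. Section 4 states the lower bounds, and Section 5 applies the results to standard networks. The proofs are in the appendices.

### 1.1 Notations & Mathematical Preliminaries

We write $|\cdot|$ for the Euclidean norm and $s_+=\max\{s,0\}$. As in [1], each $f_i$ is $L$-smooth on the whole space, meaning that $\nabla f_i$ is $L$-Lipschitz. The set $\mathcal C$ has diameter at most $D$, and the agents share a point $\theta_0\in\mathcal C$. Let $\theta^\star$ be a solution of (1) and $F^\star=F(\theta^\star)$. The LO oracle returns a point $\mathrm{LO}(s)\in\arg\min_{a\in\mathcal C}\langle s,a\rangle$. The FW gap is

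$$\operatorname{gap}(x):=\max_{a\in\mathcal C}\langle\nabla F(x),x-a\rangle .$$

Throughout, $0<\varepsilon\le LD^2$ and $\kappa:=LD^2/\varepsilon$.

For a family $X=(x^1,\dots,x^N)$ of local vectors, put

$$\bar x=\frac1N\sum_i x^i,\qquad X^\perp=(x^i-\bar x)_i,\qquad \langle X,Y\rangle=\frac1N\sum_i\langle x^i,y^i\rangle,\qquad \|X\|^2=\langle X,X\rangle .$$

We also write $\nabla f(X)=(\nabla f_i(x^i))_i$ and $MX=(\sum_jM_{ij}x^j)_i$. A single vector is identified with the constant family.

An algorithm is a sequence of synchronous steps whose types are fixed in advance.

- In a *gradient step*, each agent $i$ evaluates $f_i$ and $\nabla f_i$ at a point of $\mathbb R^d$.
- In an *LO step*, each agent calls the LO oracle.
- In a *communication step*, each agent sends messages to its neighbors.

Other local computation is free. The graph and the numerical parameters of the problem are known to the agents.

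## 2 Decentralized Frank-Wolfe with Sliding

We first describe the algorithms in terms of an abstract mixing step.

**Assumption 1.** The map $X\mapsto MX$ can be computed in $\tau$ communication steps, where $M\mathbf 1=M^\top\mathbf 1=\mathbf 1$ and $\|M-\frac1N\mathbf 1\mathbf 1^\top\|_2\le\frac1{10}$.

Thus $M$ preserves averages and $\|(MX)^\perp\|\le\|X^\perp\|/10$. Its entries may be negative, so local iterates may leave $\mathcal C$, but their average will not. At the start and at the end we also compute exact averages. Each takes at most $2\operatorname{diam}G$ steps along a shortest-path tree.

Projections are approximated by the FW method, as in [5]. The following guarantee is standard; see [9].

**Lemma 1.** Given $p\in\mathbb R^d$ and an integer $K\ge1$, one can compute with $2K$ LO calls a point $v=\mathrm{Proj}(p,K)\in\mathcal C$ such that $\langle v-p,v-x\rangle\le2D^2/K$ for all $x\in\mathcal C$.

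The agents apply this routine to different points. The average of their results is still an approximate projection of the average point, and the extra error is *quadratic* in the disagreement.

**Lemma 2.** Suppose that $v^i\in\mathcal C$ and $\langle v^i-p^i,v^i-x\rangle\le\eta$ for all $i$ and all $x\in\mathcal C$. Then, for all $x\in\mathcal C$,

$$\langle\bar v-\bar p,\bar v-x\rangle\le\eta+\tfrac14\|P^\perp\|^2,\qquad\|V^\perp\|^2\le2\eta+\|P^\perp\|^2.\tag{2}$$

Let $F$ be $\mu$-strongly convex on $\mathbb R^d$, where $\mu=0$ is allowed. Set $\nu=\mu/2$, $A_0=0$ and $b_0=1$. For $t\ge1$, define $\alpha_t>0$ and the other parameters by

$$A_t=A_{t-1}+\alpha_t,\qquad 2L\alpha_t^2=A_tb_{t-1},\qquad b_t=1+\nu A_t,\qquad\gamma_t=\alpha_t/A_t.\tag{3}$$

Let $T$ be the first index with $A_T\ge2D^2/\varepsilon$. Put $\Lambda=\sum_{t=1}^T\sqrt{b_t}$ and $K_t=\lceil2\Lambda\sqrt{b_t}\rceil$.

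> **Algorithm 1 (convex objectives).** Set $X_0=Z_0=\theta_0$. For $t=1,\dots,T$:
>
> 1. *Extrapolation:* $Y_t=(1-\gamma_t)X_{t-1}+\gamma_tZ_{t-1}$.
> 2. *Aggregating:* if $t=1$, compute $S_1=\nabla F(\theta_0)$ exactly. Otherwise set $S_t=M(S_{t-1}+\nabla f(Y_t)-\nabla f(Y_{t-1}))$.
> 3. *Frank-Wolfe steps:* $P_t=(b_{t-1}Z_{t-1}+\nu\alpha_tY_t-\alpha_tS_t)/b_t$ and $v_t^i=\mathrm{Proj}(p_t^i,K_t)$.
> 4. *Consensus:* $Z_t=MV_t$ and $X_t=M((1-\gamma_t)X_{t-1}+\gamma_tV_t)$.
>
> All agents return the exact average $\bar x_T$.

Step 2 is the gradient tracking used in [1]. To state the result, define

$$T_\mu:=\sqrt{L/\mu}\,\log\Big(1+\sqrt{\mu D^2/\varepsilon}\Big)\quad(\mu>0),\qquad T_0:=\sqrt\kappa .$$

Then $T_\mu\le T_0$, and $T_\mu\to T_0$ as $\mu\to0$.

**Theorem 1.** Suppose that Assumption 1 holds, each $f_i$ is convex and $L$-smooth, and $F$ is $\mu$-strongly convex with $0\le\mu\le L$.

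1. Algorithm 1 returns $\bar x_T\in\mathcal C$ with $F(\bar x_T)-F^\star\le\varepsilon$. It uses $T\le1+7T_\mu$ gradient steps, at most $1536\kappa$ LO steps, and at most $2\tau T+4\operatorname{diam}G$ communication steps.
2. Suppose also that $\mu>0$, that $\mathcal C$ contains the ball of radius $r$ around $\theta^\star$, and that $\varepsilon\le\mu r^2/2$. Then the same conclusions hold with $V_t=P_t$ in step 3, and hence with no LO steps.

Part 2 is the setting in which [1] obtains $O(1/t^2)$. The constraint is then inactive, and convergence is linear in all resources. We prove the theorem and both lemmas in Appendix A.

For non-convex objectives it suffices to run DeFW with the matrix $M$, an exact first gradient and a constant step size. Let $\Delta>0$ satisfy $F(\theta_0)-F^\star\le\Delta$, and put

$$T_{\rm nc}:=L\Delta D^2/\varepsilon^2 .$$

> **Algorithm 2 (non-convex objectives).** Set $\gamma=1/(3\kappa)$, $T=\lceil6T_{\rm nc}\rceil$, $X_1=\theta_0$ and $S_1=\nabla F(\theta_0)$. For $t=1,\dots,T$:
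>
> 1. *Frank-Wolfe step:* $v_t^i=\mathrm{LO}(s_t^i)$.
> 2. *Consensus:* $X_{t+1}=M((1-\gamma)X_t+\gamma V_t)$.
> 3. *Aggregating:* $S_{t+1}=M(S_t+\nabla f(X_{t+1})-\nabla f(X_t))$.
>
> Compute the $T$ numbers $\hat q_t=\langle S_t,X_t-V_t\rangle$ by one exact averaging. All agents return $\bar x_{\hat t}$, where $\hat t$ is the first minimizer of $\hat q_t$.

**Theorem 2.** Suppose that Assumption 1 holds and each $f_i$ is $L$-smooth. Algorithm 2 returns a point of $\mathcal C$ with FW gap at most $\varepsilon$. It uses $T$ LO steps, $T+1$ gradient steps, and at most $2\tau T+6\operatorname{diam}G$ communication steps. After replacing $\theta_0$ by $\mathrm{LO}(\nabla F(\theta_0))$, one may always take $\Delta=LD^2$, so that $T_{\rm nc}=\kappa^2$.

Appendix B contains the proof.

## 3 Consensus-based Implementation

Let $W$ be a symmetric, doubly stochastic weight matrix for $G$, as in [1]. Let $\lambda<1$ be the second largest modulus of its eigenvalues, and put $\delta=1-\lambda$. We use Chebyshev acceleration, following [6].

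**Fact 1.** Assumption 1 holds with $\tau=\min\{\lceil3/\sqrt\delta\rceil,\ 2\operatorname{diam}G\}$.

Exact averaging gives the second value. For the first, take $M=W$ if $\lambda=0$. Otherwise take $M=C_k(W/\lambda)/C_k(1/\lambda)$, where $C_k$ is the Chebyshev polynomial of degree $k=\lceil3/\sqrt\delta\rceil$. This works because $|C_k|\le1$ on $[-1,1]$ and $C_k(1/\lambda)\ge1+k^2(1/\lambda-1)\ge10$.

One DeFW iteration consists of one gradient step, one LO step and two communication steps. Adding up the steps in Theorems 1 and 2 therefore gives a direct comparison with [1].

**Corollary 1.** There is an absolute constant $c_0$ with the following property. For $t\ge c_0(1+\operatorname{diam}G)$, the budget of $t$ DeFW iterations suffices for the agents to find a common $x\in\mathcal C$ with

$$F(x)-F^\star=O\Big(\frac{LD^2}{t}+\frac{LD^2}{\delta t^2}\Big)\quad\text{(convex)},\qquad \operatorname{gap}(x)=O\Big(\frac{LD^2}{\delta^{1/4}\sqrt t}\Big)\quad\text{(non-convex)}.$$

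In the convex case, the leading term no longer depends on the network.

Algorithm 1 can also be run without a spanning tree. Appendix A.5 replaces its two exact averages by logarithmically many applications of $M$. This cost is paid only twice.

## 4 Lower Bounds

We now allow a wider class of algorithms. The agents may use shared randomness, send messages of any length, and submit many queries in one step. No span or convex-hull condition is imposed.

An algorithm is *$Q$-bounded* if it makes at most $Q$ oracle calls in total, and its gradient queries and outputs have norm at most $Q$. The number $Q$ is arbitrary and affects only the dimension of the hard instances. An algorithm *solves* a class of problems if, on each instance, with probability at least $2/3$ every agent returns a point of $\mathcal C$ of accuracy $\varepsilon$.

We consider two classes.

- *Convex:* the instances of Theorem 1 with a given $\mu\in[0,L/2]$. Accuracy is measured by $F-F^\star$. Put $(T_*,K_*)=(T_\mu,\kappa)$.
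- *Non-convex:* the instances of Theorem 2 with a given $\Delta\le LD^2$. Accuracy is measured by the FW gap. Put $T_*=K_*=T_{\rm nc}$.

Let $\operatorname{sep}G$ be the largest distance between two sets of at least $N/4$ nodes each.

**Theorem 3.** There is an absolute constant $c>0$ with the following property. Fix a connected graph $G$ with $N\ge2$, a number $Q$, and one of the two classes with $T_*\ge1/c$. In every sufficiently large dimension, a $Q$-bounded algorithm that solves the class uses

1. at least $cK_*$ LO steps, even if all $f_i$ equal one function that is known in advance;
2. at least $cT_*$ gradient steps, even if $\mathcal C$ is a known ball;
3. at least $c\,(T_*\operatorname{sep}G+\operatorname{diam}G)$ communication steps, even if $\mathcal C$ is a known ball.

Each bound holds however many steps of the other two types are taken. The proof is in Appendix C.

On the path with $N$ nodes and Laplacian $\mathcal L$, the matrix $W=I-\mathcal L/4$ has $\delta=\sin^2(\pi/2N)\ge N^{-2}$. Hence $\operatorname{sep}G\ge N/4\ge1/(4\sqrt\delta)$, and we obtain the following.

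**Corollary 2.** In the setting of Theorem 3, the optimal numbers of LO and gradient steps are $\Theta(K_*)$ and $\Theta(T_*)$ on every graph. In the communication bound $O(T_*/\sqrt\delta+\operatorname{diam}G)$, the first term is necessary on paths and the second on every graph. For each class, a single algorithm attains all three bounds.

## 5 Applications

Theorem 1 covers the LASSO and square-loss matrix completion problems of [1], and Theorem 2 covers their robust matrix completion problem. The upper and lower bounds on communication agree whenever $\tau=O(\operatorname{sep}G)$. This includes the following networks.

### 5.1 Example I: Rings and Grids

On a ring, or a grid of fixed dimension, with side length $n$, both $\operatorname{sep}G$ and $\operatorname{diam}G$ are of order $n$. The optimal number of communication steps is $\Theta(nT_*)$.

### 5.2 Example II: Expanders and Hypercubes

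On bounded-degree expanders, $\tau=O(1)$ and $\operatorname{diam}G=\Theta(\log N)$. The optimum is $\Theta(T_*+\log N)$.

On the hypercube with $N=2^k$ nodes, the lazy random walk has $\delta=1/k$. The central limit theorem for the Hamming weight gives $\operatorname{sep}G=\Omega(\sqrt k)$. The optimum is $\Theta(T_*\sqrt{\log N}+\log N)$.

On both networks, a centralized method run over a tree takes order $T_*\log N$ steps, and so is not optimal.

## 6 Conclusions & Open Problems

We have determined, up to absolute constants, the worst-case LO, gradient and communication complexities of (1) in high dimension. The three optima are attained together, for convex, strongly convex and non-convex objectives.

Two questions are not settled here. On a particular graph, $\operatorname{sep}G$ may be much smaller than $\tau$, and we then do not know the exact communication cost. We also do not know whether the same communication bound holds when gradients may be evaluated only inside $\mathcal C$.

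## Appendix A. Proof of Theorem 1

### A.1 Proofs of Lemmas 1 and 2

For Lemma 1, apply the FW method to $\frac12|v-p|^2$ from $v_0=\theta_0$, with step sizes $\beta_k=2/(\min\{k,K\}+2)$ for $0\le k<2K$. Let $h_k$ be the suboptimality of $v_k$ and $g_k\ge h_k$ its FW gap, which the LO call at $v_k$ reveals. Then

$$h_{k+1}\le h_k-\beta_kg_k+\beta_k^2D^2/2 .$$

Induction gives $h_k\le2D^2/(k+2)$ for $1\le k\le K$. Summing over $K\le k<2K$ gives

$$\min_kg_k\le\frac{D^2}{K}+\frac{D^2}{K+2}\le\frac{2D^2}{K}.$$

Return the iterate with the smallest gap.

For Lemma 2, average the hypothesis over $i$ to obtain

$$\langle\bar v-\bar p,\bar v-x\rangle+\|V^\perp\|^2-\langle P^\perp,V^\perp\rangle\le\eta .$$

The first claim follows from $\langle P^\perp,V^\perp\rangle\le\|V^\perp\|^2+\frac14\|P^\perp\|^2$. For the second, take $x=\bar v$ and use $2\langle P^\perp,V^\perp\rangle\le\|P^\perp\|^2+\|V^\perp\|^2$. ∎

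### A.2 Number of steps

We have $A_1=1/(2L)$, so $T\ge2$. For $t\ge2$, we have $b_{t-1}\le(2L+\nu)A_{t-1}$, and hence

$$\gamma_t^2=\frac{b_{t-1}}{2LA_t}\le\frac54(1-\gamma_t).$$

This forces $\gamma_t\le3/4$. Therefore $A_t\le4A_{t-1}$ for $t\ge2$, $b_t\le4b_{t-1}$ for $t\ge1$, and $A_T\le8D^2/\varepsilon$. By (3),

$$\sqrt{A_t}-\sqrt{A_{t-1}}\ge\frac{\alpha_t}{2\sqrt{A_t}}=\sqrt{\frac{b_{t-1}}{8L}}\ge\frac{1+\sqrt{\nu A_{t-1}}}{4\sqrt L}.\tag{4}$$

It follows that $\sqrt{A_t}\ge t/(4\sqrt L)$ and $1+\sqrt{\nu A_t}\ge(1+\frac14\sqrt{\nu/L})^t$. Since $A_{T-1}<2D^2/\varepsilon$, these give $T\le1+7T_\mu$ for $\mu=0$ and $\mu>0$, respectively.

Summing (4) also gives $\Lambda\le2\sum_t\sqrt{b_{t-1}}\le2\sqrt{8LA_T}$. The number of LO steps is thus

$$\sum_t2K_t\le6\Lambda^2\le1536\kappa .$$

Each iteration takes at most $2\tau$ communication steps, since the two products in step 4 are computed together.

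Finally, the projection errors $\eta_t=2D^2/K_t$ satisfy

$$H:=\sum_{t=1}^Tb_t\eta_t\le D^2.\tag{5}$$

### A.3 Descent inequality

We use Bregman divergences to pay for the tracking error, an idea taken from Li and Lin [8].

Since $M$ preserves averages, $\bar s_t$ is the average of $\nabla f(Y_t)$, and

$$\bar z_t=\bar v_t\in\mathcal C,\qquad A_t\bar x_t=A_{t-1}\bar x_{t-1}+\alpha_t\bar z_t,\qquad\bar x_t-\bar y_t=\gamma_t(\bar z_t-\bar z_{t-1}).$$

In particular, $\bar x_t\in\mathcal C$. Define

$$B_t(x)=\frac1N\sum_i\big[f_i(x)-f_i(y_t^i)-\langle\nabla f_i(y_t^i),x-y_t^i\rangle\big].$$

Each $f_i$ is convex and $L$-smooth, so

$$\frac1{2L}\|\nabla f(x)-\nabla f(Y_t)\|^2\le B_t(x)\le\frac L2\big(|x-\bar y_t|^2+\|Y_t^\perp\|^2\big).\tag{6}$$

The function $B_t$ is non-negative and $\mu$-strongly convex. Evaluating it at the midpoint of $\theta^\star$ and $\bar y_t$ gives $B_t(\theta^\star)+B_t(\bar y_t)\ge\frac\mu4|\theta^\star-\bar y_t|^2$. With (6), this yields

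$$B_t(\theta^\star)\ge\frac\nu2|\theta^\star-\bar y_t|^2-\frac L2\|Y_t^\perp\|^2.\tag{7}$$

From (3) and (6) we also get

$$2A_tB_t(\bar x_t)\le\frac{b_{t-1}}2|\bar z_t-\bar z_{t-1}|^2+LA_t\|Y_t^\perp\|^2.\tag{8}$$

Let $h_t=F(\bar x_t)-F^\star$. The function $F-B_t$ is affine with gradient $\bar s_t$, so

$$A_th_t=A_{t-1}h_{t-1}-A_{t-1}B_t(\bar x_{t-1})-\alpha_tB_t(\theta^\star)+A_tB_t(\bar x_t)+\alpha_t\langle\bar s_t,\bar z_t-\theta^\star\rangle.\tag{9}$$

The definition of $P_t$ gives

$$\alpha_t\bar s_t=b_t(\bar z_t-\bar p_t)+b_{t-1}(\bar z_{t-1}-\bar z_t)+\nu\alpha_t(\bar y_t-\bar z_t).$$

Take the inner product with $\bar z_t-\theta^\star$. Apply (2) to the first term. To the other two, apply the identity $2\langle u-z,z-\theta\rangle=|u-\theta|^2-|z-\theta|^2-|u-z|^2$. The result is

$$\begin{aligned}\alpha_t\langle\bar s_t,\bar z_t-\theta^\star\rangle\le{}&b_t\eta_t+\frac{b_t}4\|P_t^\perp\|^2+\frac{b_{t-1}}2|\bar z_{t-1}-\theta^\star|^2-\frac{b_t}2|\bar z_t-\theta^\star|^2\\&-\frac{b_{t-1}}2|\bar z_t-\bar z_{t-1}|^2+\frac{\nu\alpha_t}2|\bar y_t-\theta^\star|^2.\end{aligned}\tag{10}$$

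Put $E_t=A_th_t+\frac{b_t}2|\bar z_t-\theta^\star|^2$. Combining (7)–(10) with $\alpha_t\le A_t$ gives

$$E_t+A_{t-1}B_t(\bar x_{t-1})+A_tB_t(\bar x_t)\le E_{t-1}+b_t\eta_t+\frac32LA_t\|Y_t^\perp\|^2+\frac{b_t}4\|P_t^\perp\|^2.\tag{11}$$

### A.4 Consensus errors

Define the scalar sequences

$$\mathsf x_t=\sqrt{LA_t}\,\|X_t^\perp\|,\qquad\mathsf y_t=\sqrt{LA_t}\,\|Y_t^\perp\|,\qquad\mathsf s_t=\sqrt{A_t/L}\,\|S_t^\perp\|,$$

$$\mathsf z_t=\sqrt{b_t}\,\|Z_t^\perp\|,\qquad\mathsf p_t=\sqrt{b_t}\,\|P_t^\perp\|,\qquad\mathsf v_t=\sqrt{b_t}\,\|V_t^\perp\|,$$

with $\mathsf x_0=\mathsf z_0=\mathsf s_0=0$. Set $\mathsf g_1=0$ and

$$\mathsf g_t=\sqrt{A_{t-1}/L}\,\|\nabla f(Y_t)-\nabla f(Y_{t-1})\|\qquad(t\ge2).$$

Write $|\mathsf x|^2=\sum_{t=1}^T\mathsf x_t^2$, and likewise for the other sequences.

Comparing both gradients with $\nabla f(\bar x_{t-1})$ and using (6), we find

$$\mathsf g_t^2\le4A_{t-1}\big(B_t(\bar x_{t-1})+B_{t-1}(\bar x_{t-1})\big)\qquad(t\ge2).$$

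Summing (11) therefore gives

$$E_T+\tfrac14|\mathsf g|^2\le E_0+H+\tfrac32|\mathsf y|^2+\tfrac14|\mathsf p|^2.\tag{12}$$

By (3), the parameters satisfy

$$(1-\gamma_t)\sqrt{A_t}\le\sqrt{A_{t-1}},\qquad\gamma_t\sqrt{LA_t}\le\sqrt{b_{t-1}},\qquad\frac{\alpha_t}{\sqrt{b_t}}\le\sqrt{\frac{A_t}L},\qquad\frac{\nu\alpha_t}{\sqrt{b_t}}\le\sqrt{LA_t}.$$

Together with $A_t\le4A_{t-1}$ for $t\ge2$ and $\mathsf s_1=0$, the updates now give

$$\mathsf x_t\le\frac{\mathsf x_{t-1}+\mathsf v_t}{10},\qquad\mathsf z_t\le\frac{\mathsf v_t}{10},\qquad\mathsf s_t\le\frac{\mathsf s_{t-1}+\mathsf g_t}5,$$

$$\mathsf y_t\le\mathsf x_{t-1}+\mathsf z_{t-1},\qquad\mathsf p_t\le\mathsf z_{t-1}+\mathsf y_t+\mathsf s_t .$$

By the triangle inequality in $\mathbb R^T$,

$$|\mathsf x|\le\tfrac19|\mathsf v|,\qquad|\mathsf y|\le\tfrac29|\mathsf v|,\qquad|\mathsf s|\le\tfrac14|\mathsf g|,\qquad|\mathsf p|\le\tfrac13|\mathsf v|+\tfrac14|\mathsf g| .$$

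Hence $|\mathsf p|^2\le\frac29|\mathsf v|^2+\frac18|\mathsf g|^2$. The second part of (2) gives $|\mathsf v|^2\le|\mathsf p|^2+2H$, so $\frac79|\mathsf v|^2\le\frac18|\mathsf g|^2+2H$. Consequently,

$$\tfrac32|\mathsf y|^2+\tfrac14|\mathsf p|^2\le\tfrac7{54}|\mathsf v|^2+\tfrac1{32}|\mathsf g|^2\le\tfrac14|\mathsf g|^2+\tfrac13H .$$

Inserting this into (12) and using (5), we conclude that

$$A_Th_T\le E_T\le\tfrac12D^2+\tfrac43H\le\tfrac{11}6D^2.\tag{13}$$

Since $A_T\ge2D^2/\varepsilon$, part 1 follows.

For part 2, note that (2) holds trivially with $\eta=0$ when $V_t=P_t$. The derivation of (13) made no other use of feasibility, so again $h_T\le\varepsilon$. Since $\nabla F(\theta^\star)=0$,

$$\tfrac\mu2|\bar x_T-\theta^\star|^2\le h_T\le\tfrac\mu2r^2 .$$

Thus $\bar x_T\in\mathcal C$. ∎

### A.5 Removing the exact averages

Take $S_1=M^k\nabla f(\theta_0)$, where $10^{-k}\|\nabla f(\theta_0)^\perp\|\le LD/5$. Redefine $\mathsf g_1=5\mathsf s_1$, so that $\mathsf g_1^2\le D^2/2$. The recursions of A.4 remain valid. The right sides of (12) and (13) increase by at most $D^2/8$, so $h_T\le\varepsilon$ still holds.

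For the output, the points $\hat x^i=A_T^{-1}\sum_t\alpha_tv_t^i$ are feasible and have average $\bar x_T$. If $10^{k'}\ge N$, the entries of $M^{k'}$ are non-negative, because each is within $10^{-k'}$ of $1/N$. Every component of $M^{k'}\hat X$ is then feasible and within $\sqrt N\,10^{-k'}D$ of $\bar x_T$.

## Appendix B. Proof of Theorem 2

The averages satisfy $\bar x_{t+1}=(1-\gamma)\bar x_t+\gamma\bar v_t\in\mathcal C$. Since $\|X_{t+1}^\perp\|\le(\|X_t^\perp\|+\gamma D)/10$, induction gives

$$\|X_t^\perp\|\le\gamma D/9,\qquad\|X_{t+1}-X_t\|\le11\gamma D/9,\qquad\|X_t-V_t\|\le10D/9 .$$

In the same way, $S_1^\perp=0$ and step 3 give $\|S_t^\perp\|\le11L\gamma D/81$. Also $|\bar s_t-\nabla F(\bar x_t)|\le L\|X_t^\perp\|$. Therefore

$$\|S_t-\nabla F(\bar x_t)\|\le e:=L\gamma D/4 .$$

Put $q_t=\langle\nabla F(\bar x_t),\bar x_t-\bar v_t\rangle$, and let $a\in\mathcal C$ attain $\operatorname{gap}(\bar x_t)$. Since $\langle s_t^i,v_t^i-a\rangle\le0$,

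$$\operatorname{gap}(\bar x_t)-q_t\le\langle\nabla F(\bar x_t)-S_t,V_t-a\rangle\le eD .$$

Moreover,

$$|\hat q_t-q_t|=|\langle S_t-\nabla F(\bar x_t),X_t-V_t\rangle|\le\tfrac{10}9eD .$$

Smoothness gives $\gamma q_t\le F(\bar x_t)-F(\bar x_{t+1})+\gamma^2LD^2/2$. Summing over $t$ and combining these bounds,

$$\operatorname{gap}(\bar x_{\hat t})\le\min_tq_t+\frac{29}9eD\le\frac\Delta{\gamma T}+\frac32\gamma LD^2\le\varepsilon .$$

The step counts follow from the description of the algorithm, which computes three exact averages.

For the last claim, let $\theta_1=\mathrm{LO}(\nabla F(\theta_0))$, computed by one agent and broadcast. Using smoothness twice,

$$F(\theta_1)\le F(\theta_0)+\langle\nabla F(\theta_0),\theta^\star-\theta_0\rangle+LD^2/2\le F^\star+LD^2 .\qquad∎$$

## Appendix C. Proof of Theorem 3

All instances have $\theta_0=0$. We normalize LO queries to unit length and answer the zero query by $0$.

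### C.1 Hidden directions

We use random hidden directions, as in [14, 15, 16]. Let $u_1,\dots,u_J$ be a uniformly random orthonormal system in $\mathbb R^m$, independent of the algorithm's seed. The space $\mathbb R^d$ consists of one or more blocks $\mathbb R^m$, and possibly some further coordinates. Fix $\eta>0$. A vector has *level at most $k$* if each of its blocks $y$ satisfies $|\langle y,u_j\rangle|\le\eta$ for all $j>k$.

**Lemma 3.** Suppose that each agent is assigned, at each time, a non-random *index* in $\{0,\dots,J\}$ with the following properties.

1. Indices never decrease. After a communication step, an agent's index is at least the previous indices of its neighbors.
2. Suppose an agent has index $k$ before an oracle step and $k'$ after it. Then some measurable function of the query and $u_1,\dots,u_{k'}$ agrees with its oracle on all queries of level at most $k$.

If $m$ is large enough in terms of $Q,N,J,\eta$, then with probability at least $2/3$ every output has level at most the final index of its agent.

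*Proof.* We may assume $Q\ge1$. Consider the modified run in which the functions in property 2 answer all queries. By induction, the state of an agent of index $k$ is a function of the seed and $u_1,\dots,u_k$. Given these, each $u_j$ with $j>k$ is uniform on the unit sphere of a subspace of dimension at least $m-J$. Hence $\mathbb E\langle y,u_j\rangle^2\le|y|^2/(m-J)$, conditionally, for each block $y$ of that agent's queries or output.

By Markov's inequality and a union bound, some query or output exceeds its allowed level with probability at most

$$\frac{(Q+N)JQ^2}{\eta^2(m-J)} .$$

Outside this event, the modified run and the true run coincide. ∎

In each construction below, every feasible point of level at most $n-1$ has accuracy worse than $\varepsilon$. If all final indices are below $n$, the average success probability is then at most $1/3$, and the algorithm does not solve the class. The numbers $J$ and $\eta$ and all scale factors are chosen before $m$. Rescaling only changes $Q$ by a factor independent of $m$.

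### C.2 LO steps: convex objectives

The next lemma makes the oracle reveal the vertices of a polytope in order. Its small balls play the role of the decreasing offsets in Nemirovski's construction [14].

**Lemma 4.** Let $\mathcal P_0=\{0\}$, and let $\mathcal P_j$ be a finite list of points that depends only on $u_1,\dots,u_j$. Suppose that for every unit vector $y$ of level at most $k$, every $j\ge k+2$ and every $a\in\mathcal P_j$, some $a'\in\mathcal P_0\cup\dots\cup\mathcal P_{k+1}$ satisfies $|\langle y,a-a'\rangle|\le K\eta$. Let $\mathbb B$ be the closed unit ball, and put

$$\mathcal P=\operatorname{conv}\bigcup_{j=0}^J\mathcal P_j,\qquad\mathcal C=\operatorname{conv}\bigcup_{j=0}^J(\mathcal P_j+r_j\mathbb B),\qquad r_j=2K\eta(J-j).$$

Then $\mathcal P\subset\mathcal C\subset\mathcal P+r_0\mathbb B$. If the $f_i$ do not depend on the $u_j$, Lemma 3 applies with the index equal to the number of LO steps so far, capped at $J$.

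*Proof.* The inclusions are immediate. On a unit query $y$, let the oracle return $a-r_jy$, where $(j,a)$ is the first pair minimizing $\langle y,a\rangle-r_j$ over $0\le j\le J$ and $a\in\mathcal P_j$. This is an exact LO answer for $\mathcal C$.

If $y$ has level at most $k$, any pair with $j\ge k+2$ is strictly worse than the corresponding $a'$, because the radii differ by at least $2K\eta$. So the answer is unchanged when the minimum is restricted to $j\le k+1$. ∎

We apply this to the simplex example of [9, 10]. Let $J=2n$, and let $e$ be a unit vector orthogonal to the single block $\mathbb R^m$. Take

$$f_i(x)=\tfrac12|x-e|^2,\qquad\mathcal P_j=\{e+u_j\}.$$

Lemma 4 applies with $a'=e+u_{k+1}$ and $K=2$. For small $\eta$, the diameter of $\mathcal C$ is at most $2$.

A point of $\mathcal P$ with barycentric coordinates $p_0,\dots,p_{2n}$ has value $\frac12\sum_jp_j^2$, and $p_j=\langle x,u_j\rangle$ for $j\ge1$. Thus $F^\star\le1/(4n+2)$. A point of $\mathcal C$ of level at most $n-1$ has value at least $1/(2n)-o(1)$ as $\eta\to0$, uniformly in $m$. For small $\eta$, its error exceeds $1/(4n)$.

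Scale lengths by $D/2$ and values by $LD^2/4$. The objective becomes $L$-smooth and $L$-strongly convex, and the error exceeds $LD^2/(16n)$. Hence $\lfloor\kappa/16\rfloor$ LO steps are needed.

### C.3 LO steps: non-convex objectives

We first remove the scales. Suppose that there is an absolute constant $c_1\ge1$ such that, for all $n\ge1$ and $R\ge6\sqrt n$, we have instances with

$$\begin{gathered}f_i\text{ is }c_1\text{-smooth},\qquad\operatorname{diam}\mathcal C\le c_1R,\qquad F(0)-F^\star\le c_1n,\\ \operatorname{gap}(x)\ge R/c_1\quad\text{for all }x\in\mathcal C\text{ of level at most }n-1 .\end{gathered}\tag{14}$$

Choose

$$\rho=\frac{2c_1^3\varepsilon}{LD},\qquad R=\frac D{c_1\rho},\qquad n=\Big\lfloor\frac\Delta{36c_1^2L\rho^2}\Big\rfloor=\Big\lfloor\frac{T_{\rm nc}}{144c_1^8}\Big\rfloor .$$

Then $R\ge6\sqrt n$, because $\Delta\le LD^2$. The functions $(L\rho^2/c_1)f_i(x/\rho)$ and the set $\rho\,\mathcal C$ belong to the non-convex class, and the gap bound in (14) becomes $2\varepsilon$. So it suffices to construct instances satisfying (14) that require $n$ LO steps.

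*The objective.* Write $x=(\xi_1,\zeta_1,\dots,\xi_n,\zeta_n)$ with $2n$ blocks in $\mathbb R^m$. The objective ignores any remaining coordinates. Fix a known unit vector $u_0$, and put $\zeta_0=u_0$. Define

$$\Phi(\xi)=\begin{cases}(2-|\xi|)\,\xi,&|\xi|\le1,\\ \xi/|\xi|,&|\xi|\ge1,\end{cases}\qquad f_i(x)=F(x)=-\sum_{j=1}^n\langle\Phi(\zeta_{j-1}),\Phi(\xi_j)\rangle .$$

The two formulas for $\Phi$ have the same value and Jacobian on the unit sphere. We have $|\Phi|\le1$, and the Jacobian is bounded and Lipschitz with absolute constants. The terms of $F$ use disjoint blocks, so $F$ is smooth with an absolute constant. Also $F(0)=0$ and $F\ge-n$. This function contains no hidden information.

*The constraint set.* Let $J=n$. Let $w_j$ be the vector with $\xi_j=u_{j-1}$, $\zeta_j=u_j$, and all other blocks zero. The $w_j$ are orthogonal and have norm $\sqrt2$. Put

$$\mathcal P_j=\{Rw_j,\ 2(w_1+\dots+w_j)\}.$$

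If $y$ has level at most $k$ and $j\ge k+2$, then $|\langle y,w_j\rangle|\le2\eta$. Compare $Rw_j$ with $0$, and compare $2(w_1+\dots+w_j)$ with $2(w_1+\dots+w_{k+1})$. This verifies the hypothesis of Lemma 4 with $K=2R+4n$. For small $\eta$, the resulting set $\mathcal C$ has diameter at most $3R$.

*The gap.* A point of $\mathcal P$ has the form $x=\sum_jz_jw_j$ with all $z_j\ge0$. Put $z_0=1$, $z_{n+1}=0$ and $\phi(s)=1-(1-s)_+^2$. For all such non-negative combinations, $F(x)=-\sum_{j=1}^n\phi(z_{j-1})\phi(z_j)$. Hence

$$g_j:=-\langle\nabla F(x),w_j\rangle=\phi'(z_j)\big(\phi(z_{j-1})+\phi(z_{j+1})\big)\ge0 .$$

Since $g_j=0$ whenever $z_j\ge1$, we have $\sum_jg_jz_j\le\sum_jg_j$. Testing the points $2(w_1+\dots+w_n)$ and $Rw_j$ gives

$$\max_{a\in\mathcal P}\langle\nabla F(x),x-a\rangle\ge\max\Big\{2\sum_jg_j,\ R\max_jg_j\Big\}-\sum_jg_j\ge\frac R2\max_jg_j.\tag{15}$$

Suppose that $z_n<1/2$, and let $j$ be the first index with $z_j<1/2$. Then $\phi'(z_j)\ge1$ and $\phi(z_{j-1})\ge3/4$. So the right side of (15) is at least $3R/8$.

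Finally, let $x'\in\mathcal C$ have level at most $n-1$. It is within $r_0$ of some $x\in\mathcal P$, and this $x$ has $z_n\le\eta+r_0$. The left side of (15) is Lipschitz on $\mathcal C$, with a constant that depends only on $n$ and $R$. For small $\eta$, it follows that $\operatorname{gap}(x')\ge R/4$.

This proves (14). By Lemmas 3 and 4, at least $n$ LO steps are needed, which completes part 1.

### C.4 Gradient and communication steps

We split a chain into odd and even terms, as in [17, 6]. Let $\mathcal C$ be a ball centered at $0$ in $\mathbb R^m$. Put $z_j=\langle x,u_j\rangle$, let $z_0$ be a constant, and set

$$F(x)=\frac\mu2|x|^2+\sum_{j=1}^Jh(z_{j-1},z_j),$$

where $h$ vanishes in a neighborhood of $[-\eta,\eta]^2$.

Let $\sigma=\operatorname{sep}G\ge1$ be attained by the node sets $U_1,U_2$. Write $U_j=U_1$ for odd $j$ and $U_j=U_2$ for even $j$. Define

$$f_i(x)=\frac\mu2|x|^2+\sum_{j:\ i\in U_j}\frac N{|U_j|}\,h(z_{j-1},z_j).$$

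These functions average to $F$. Terms of equal parity depend on orthogonal directions. So if $h$ is $L_h$-smooth, each $f_i$ is $(\mu+4L_h)$-smooth.

Near a point of level at most $k$, all terms with $j\ge k+2$ vanish. Thus Lemma 3 applies with the index equal to the number of gradient steps so far, capped at $J$.

It also applies with a second choice. After $r$ communication steps, give agent $i$ the index

$$k(i,r)=\max\{1\le j\le J:\ (j-1)\sigma+\operatorname{dist}(i,U_j)\le r\},\qquad\max\emptyset=0 .$$

Property 1 follows from the triangle inequality. For property 2, let $k=k(i,r)<J$. We claim that $i\notin U_{k+1}$. If $k=0$, this is immediate. If $k\ge1$ and $i\in U_{k+1}$, then $\operatorname{dist}(i,U_k)\ge\sigma$, so $k\sigma\le r$, contradicting the maximality of $k$. Hence agent $i$ does not hold term $k+1$, and its answers at level at most $k$ involve only $u_1,\dots,u_k$.

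Note that $k(i,r)\le1+r/\sigma$. So if all feasible points of level at most $n-1$ are inaccurate, the algorithm needs

$$n\text{ gradient steps and }(n-1)\sigma\text{ communication steps.}\tag{16}$$

It remains to choose $h$.

*Convex objectives.* We use Nesterov's quadratic chain [18], flattened near the origin in the manner of [15]. Assume first that $0<\mu\le L/2$. Let $\mathcal C$ have radius $D/2$, and take

$$J=2n,\qquad z_0=\frac D{\sqrt{8n}},\qquad\ell=\frac L{16},\qquad h(s,t)=\frac\ell2(s-t-3\eta)_+^2 .$$

Each $f_i$ is $\mu$-strongly convex and $L$-smooth. Define $\omega>0$ by $2(\cosh\omega-1)=\mu/\ell$. Then $3\sqrt{\mu/L}\le\omega\le4\sqrt{\mu/L}$.

For $\eta=0$, let $F_k$ be the minimum of $F$ on the subspace where $z_j=0$ for all $j\ge k$. Consider the point in the span of $u_1,\dots,u_{k-1}$ with

$$z_j=z_0\frac{\sinh((k-j)\omega)}{\sinh(k\omega)}\qquad(0\le j\le k).$$

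This sequence decreases and satisfies $\mu z_j+\ell(2z_j-z_{j-1}-z_{j+1})=0$ for $1\le j<k$. By convexity, it attains $F_k$. Summation by parts gives

$$F_k=\frac\ell2z_0(z_0-z_1)=\frac{\ell z_0^2}2\big(1-\cosh\omega+\sinh\omega\coth(k\omega)\big).$$

For $k=2n$, the minimizer has squared norm at most $2nz_0^2=D^2/4$, so it is feasible. Put $s=2n\omega$. Using $s\le\sinh s\le e^s-1$, we obtain

$$F_n-F^\star\ge F_n-F_{2n}=\frac{\ell z_0^2\sinh\omega}{2\sinh s}\ge\frac{LD^2\omega^2}{128\,s\sinh s}\ge\frac{\mu D^2}{16(e^s-1)^2}.$$

If $n<T_\mu/32$, then $s<\frac14\log(1+\sqrt{\mu D^2/\varepsilon})$. Hence $e^s-1<\frac14\sqrt{\mu D^2/\varepsilon}$, and $F_n-F^\star>\varepsilon$.

The inequality is strict, and the perturbation caused by $\eta$ tends to zero on $\mathcal C$ uniformly in $m$. So for small $\eta>0$, every feasible point of level at most $n-1$ has error above $\varepsilon$. Thus (16) holds with $n$ of order $T_\mu$. For $\mu=0$, use these instances with a sufficiently small positive $\mu$.

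*Non-convex objectives.* We use a variant of the monotone chain of Carmon, Duchi, Hinder and Sidford [16]. Fix a smooth non-decreasing function $\psi$ that equals $0$ on $(-\infty,1]$ and $4$ on $[2,\infty)$. Let $\chi(s)=\int_0^s\min\{1,(v-1)_+\}\,dv$. Let $\mathcal C$ have radius $R\ge6\sqrt n$, and take

$$\mu=0,\qquad J=n,\qquad z_0=2,\qquad\eta=\tfrac12,\qquad h(s,t)=\chi(\psi(s)-t)-\psi(s).$$

The function $h$ vanishes on $[-1,1]^2$ and is smooth with an absolute constant. Also $F(0)\le0$ and $F\ge-4n$. We have $\nabla F(x)=-\sum_jg_ju_j$, where

$$g_j=\chi'(\psi(z_{j-1})-z_j)+\psi'(z_j)\big(1-\chi'(\psi(z_j)-z_{j+1})\big)\ge0,$$

and the second term is absent for $j=n$.

If $z_j\ge3$, then $g_j=0$. Hence $\sum_jg_jz_j\le3\sqrt n\,|g|$. If $x$ has level at most $n-1$, there is a first $j$ with $z_j<2$, and it has $g_j\ge1$. Therefore

$$\operatorname{gap}(x)=R|g|-\sum_jg_jz_j\ge(R-3\sqrt n)\,|g|\ge R/2 .$$

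This proves (14), so (16) holds with $n$ of order $T_{\rm nc}$.

### C.5 The diameter term

Choose agents $i,j$ at distance $\operatorname{diam}G$, and let $\mathcal C$ be the ball of radius $D/2$ centered at $0$. Give agent $j$ the function $\frac L2|x|^2\pm N\beta x_1$, where $x_1$ is the first coordinate. Give every other agent $\frac L2|x|^2$. Then $F(x)=\frac L2|x|^2\pm\beta x_1$.

For the convex class, take $\beta=LD/2$. Every feasible point with $\pm x_1\ge0$ has error at least $LD^2/8>\varepsilon$.

For the non-convex class, take $\beta=4\varepsilon/D$. Then $F(0)-F^\star\le\beta^2/(2L)\le\Delta$. Every feasible point with $\pm x_1\ge0$ has gap at least $\beta D/2>\varepsilon$.

With fewer than $\operatorname{diam}G$ communication steps, the output of agent $i$ has the same distribution for both signs. For one sign it therefore succeeds with probability at most $1/2$. Together with (16), this proves parts 2 and 3. ∎

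## References

1. H.-T. Wai, J. Lafond, A. Scaglione and E. Moulines, "Decentralized Frank-Wolfe algorithm for convex and nonconvex problems," *IEEE Trans. Autom. Control*, 62(11):5522–5537, 2017. arXiv:1612.01216.
2. R. Vedernikov, A. Rogozin and A. Gasnikov, "Decentralized conditional gradient method on time-varying graphs" (in Russian), arXiv:2307.10978, 2023.
3. Y. Li, C. Qu and H. Xu, "Communication-efficient projection-free algorithm for distributed optimization," arXiv:1805.07841, 2018.
4. H. H. Nguyen, Y. Li and T. Zhao, "Stochastic constrained decentralized optimization for machine learning with fewer data oracles: a gradient sliding approach," arXiv:2404.02511, 2024.
5. G. Lan and Y. Zhou, "Conditional gradient sliding for convex optimization," *SIAM J. Optim.*, 2016.
6. K. Scaman, F. Bach, S. Bubeck, Y. T. Lee and L. Massoulié, "Optimal algorithms for smooth and strongly convex distributed optimization in networks," *ICML*, 2017.
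7. D. Kovalev, A. Salim and P. Richtárik, "Optimal and practical algorithms for smooth and strongly convex decentralized optimization," *NeurIPS*, 2020.
8. H. Li and Z. Lin, "Accelerated gradient tracking over time-varying graphs for decentralized optimization," *J. Mach. Learn. Res.*, 2024.
9. M. Jaggi, "Revisiting Frank-Wolfe: Projection-free sparse convex optimization," *ICML*, 2013.
10. G. Lan, "The complexity of large-scale convex programming under a linear optimization oracle," arXiv:1309.5550, 2013.
11. B. Grimmer and N. Liu, "Lower bounds for linear minimization oracle methods optimizing over strongly convex sets," arXiv:2602.22608, 2026.
12. S. Pokutta, "Lower bounds for randomized linear-oracle optimization over strongly convex sets," arXiv:2610.13590, 2026.
13. G. Buzaglo and G. Kornowski, "Optimal algorithms for nonsmooth nonconvex stochastic optimization with constraints," arXiv:2610.13787, 2026.
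14. A. Nemirovski, "On parallel complexity of nonsmooth convex optimization," *J. Complexity*, 1994.
15. B. Woodworth and N. Srebro, "Tight complexity bounds for optimizing composite objectives," *NeurIPS*, 2016.
16. Y. Carmon, J. Duchi, O. Hinder and A. Sidford, "Lower bounds for finding stationary points I," *Math. Program.*, 2020.
17. Y. Arjevani and O. Shamir, "Communication complexity of distributed convex learning and optimization," *NeurIPS*, 2015.
18. Y. Nesterov, *Introductory Lectures on Convex Optimization*, Kluwer, 2004.
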